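\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Dio}{Dio}

\title{On the Diophantine Exponent of Morphic Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Diophantine exponent of an infinite word measures how far its prefixes
can run periodically. We show that for a morphic word which is not eventually
periodic, this exponent is finite and lies in the number field generated by
the growth rate. The same holds for the exponent $v'_b$ of the real number with
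these digits. We deduce that an irrational morphic number of exponential
growth, in particular one of linear complexity, is not a Liouville number, nor
any other $U$-number. This confirms two conjectures of Bugeaud, Krieger, and
Shallit.
\end{abstract}
\maketitle

\section{Introduction}

A {\it morphic word} is an infinite word $x=h(\sigma^\infty(a_0))$, where
$\sigma$ is a non-erasing morphism on a finite alphabet, $\sigma^\infty(a_0)$
is an infinite fixed point of $\sigma$ in which every letter occurs, and $h$ is
a letter-to-letter morphism \cite[Chapter 7]{AS}. The spectral radius
$\lambda\geq1$ of the incidence matrix of $\sigma$ is the {\it growth rate}.
The growth is {\it exponential} if $\lambda>1$ and {\it polynomial} if
$\lambda=1$. When $\sigma$ has constant length, $x$ is {\it automatic}. A real
number is called morphic (automatic) if its expansion in some integer base
$b\geq2$ is.

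\smallskip
The {\it Diophantine exponent} $\Dio(x)$, introduced by Adamczewski and Bugeaud
\cite{AB07}, is the supremum of the numbers $\rho$ for which $x$ has
arbitrarily long prefixes $UV^{e}$, with $e\geq1$ rational and
$|UV^e|\geq\rho|UV|$. Its arithmetic counterpart $v'_b(\xi)$ is the supremum of
the numbers $v$ for which
\[
\|b^r(b^s-1)\xi\|<b^{-(r+s)v}
\]
has infinitely many solutions in positive integers $r,s$. Here $\|\cdot\|$ is
the distance to the nearest integer. These exponents govern the approximation
of numbers with simple expansions. An irrational number whose expansion has
linear complexity (that is, $O(n)$ factors of length $n$) is a Liouville number
if the Diophantine exponent is infinite, and is otherwise an $S$- or
$T$-number in Mahler's classification \cite{AB11}.

\smallskip
Adamczewski and Cassaigne \cite{AC} proved that no automatic number is a
Liouville number. The Diophantine exponent of an aperiodic automatic word is
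finite \cite{AC} and rational \cite{SS}. It is also known to be finite when
$\sigma$ is primitive, see \cite[Lemma 2.4]{Oo}. Krieger \cite{Kr} showed that
the related critical exponent of a fixed point of a non-erasing morphism is
algebraic when it is finite. For a general morphic word, Bugeaud, Krieger, and
Shallit \cite{BKS} proved that the repetitions of any {\it one} fixed word
produce an algebraic exponent. Since $v'_b$ involves the repetitions of all
words at once, they were led to two conjectures:
\begin{enumerate}
\item[(A)] if the base $b$ expansion of an irrational number $\xi$ is morphic,
then $v'_b(\xi)$ is finite and algebraic (rational, if the expansion is
automatic);
\item[(B)] a morphic number of linear complexity is not a Liouville number.
\end{enumerate}
Since then, irrational morphic numbers of exponential growth have been shown to
be transcendental \cite{ACL}, and transcendence measures have been derived from
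a refinement of the exponent \cite{Ng}. To our knowledge, even the finiteness
in (A) has remained open. Our main result proves (A) and names the number
field.

\begin{theorem}\label{main}
Let $x$ be a morphic word with growth rate $\lambda$ which is not eventually
periodic. Then
\[
\Dio(x)<\infty\quad\text{and}\quad \Dio(x)\in\mathbb Q(\lambda),
\]
and $\Dio(x)=1$ if and only if $\lambda=1$. If $x$ is the base $b$ expansion of
$\xi$, then $v'_b(\xi)$ is also finite and belongs to $\mathbb Q(\lambda)$.
\end{theorem}

Neither primitivity nor recurrence is assumed, and $h$ may identify letters of
different growth. Write $H(\alpha)$ for the naive height of an algebraic number
$\alpha$.

\begin{theorem}\label{measure}
Let $\xi$ be an irrational morphic number of exponential growth. There is a
constant $c$ such that, for every $d\geq1$ and every algebraic number $\alpha$
of degree $d$,
\[
|\xi-\alpha|\geq (3H(\alpha))^{-\chi(d)},\qquad \chi(d)=(4d)^{c\log\log 4d}.
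\]
In particular, $\xi$ is an $S$- or $T$-number, and so is not a Liouville
number.
\end{theorem}

Conjecture (B) is a special case.

\begin{corollary}\label{linear}
Let $\xi$ be an irrational morphic number whose expansion has $p(n)$ factors of
length $n$. If $\liminf p(n)/n<\infty$, then $\xi$ is an $S$- or $T$-number.
\end{corollary}

We do not decide whether a morphic number of polynomial growth, such as
$\sum b^{-n^3}$, can be a Liouville number. Theorem \ref{main} covers these
numbers, but shows that their expansions provide no good approximations.

\smallskip
The proof of Theorem \ref{main} starts from the idea with which Golestani and
Hosseini bounded the topological rank of a factor of a Cantor minimal system
\cite[Lemma 4.2 and Proposition 4.5]{GH}. They lay two block decompositions of
one word against each other. Two ways of cutting the same block force a period,
and the Fine--Wilf theorem then shows that boundedly many pieces describe a
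whole level. We lay the block decomposition of $x$ against a shifted copy of
itself, and add two ingredients. First, Ehrenfeucht compactness shows that a
long block has no short periods except the obvious ones. Second, the bounded
description of one level determines that of the next, so that it is eventually
periodic. Arguments of the latter kind go back to Durand's work on return
words \cite{Du98}. The cells in the proof of Proposition \ref{ends} are
overlaps in the sense of Solomyak \cite{So}. Theorem \ref{measure} is deduced
from Theorem \ref{main} by the method of \cite{AC} and \cite{AB11}.

\medskip
Section 2 collects definitions and tools. In Section 3 we study periodic
factors and show that the exponents are finite. Theorem \ref{main} is proved in
Section 4, and Theorem \ref{measure} and Corollary \ref{linear} in Section 5.

\section{Preliminaries}

\subsection{Morphic Words}
Positions are numbered from $0$, and $x[i,j)=x_i\cdots x_{j-1}$. A word $f$ has
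{\it period} $q\geq1$ if $f_i=f_{i+q}$ whenever both letters exist. The least
period of a factor of $f$ is at most that of $f$.

Throughout, $x=h(y)$ is not eventually periodic, $y=\sigma^\infty(a_0)$ is a
word over the alphabet $A$, and $\sigma(a_0)=a_0v$. Put
\[
h_k=h\circ\sigma^k,\qquad \theta(k)=|\sigma^k(a_0)|,\qquad K=\mathbb Q(\lambda).
\]
Then $x=h_k(y)$ for every $k$, and $x[\theta(k),\theta(k+1))=h_k(v)$. The words
$h_k(a)$, $a\in A$, are the {\it blocks of level} $k$.

Call a sequence $f(k)$ {\it $\mathbb N$-rational} if there is $q$ such that for
all large $r$ we have $f(qk+r)=\mathbf u_rM_r^k\mathbf v_r$, $k\geq0$, with
matrices and vectors of non-negative integers. We use the following consequence
of Perron--Frobenius theory \cite[Chapter 8]{BR}. After $q$ is replaced by a
multiple, each sequence $k\mapsto f(qk+r)$ is eventually zero or has the form
$Q(k)\mu^k+O(\nu^k)$, where $\mu\geq1$, $0<\nu<\mu$, and $Q\neq0$ is a
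polynomial. By partial fractions, $Q$ has coefficients in $\mathbb Q(\mu)$.

The lengths $|\sigma^k(a)|$ are $\mathbb N$-rational and non-decreasing, and
they are $O(\theta(k))$ because every letter occurs in $y$. We replace $\sigma$
and $\lambda$ by a suitable power, keeping the field $K$, and so arrange the
following.
\begin{itemize}
\item The words $\sigma(a)$ and $\sigma^2(a)$ have the same set of letters,
denoted by $D(a)$. Thus $D(c)\subseteq D(a)$ for $c\in D(a)$.
\item We have $\theta(k)\sim\gamma k^\kappa\lambda^k$ with $0<\gamma\in K$ and
an integer $\kappa\geq0$, and the limit $\ell(w)=\lim_k|\sigma^k(w)|/\theta(k)$
exists for every word $w$.
\end{itemize}
The function $\ell$ is additive and $\ell(\sigma(w))=\lambda\ell(w)$. The above
form of an $\mathbb N$-rational sequence $f$ also gives:
\begin{enumerate}
\item[(R1)] for some $q$, on each residue class modulo $q$, the sequence $f$ is
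eventually constant or eventually strictly increasing;
\item[(R2)] if $f=O(\theta)$, then $f(k)/\theta(k)$ has finitely many limit
points, all in $K$.
\end{enumerate}
In particular $\ell$ takes its values in $K$.

\subsection{Forbidden Words}
Let $W$ be a finite set of non-empty words. A word is {\it $W$-free} if it has
no factor in $W$. Having period $P$ is a condition of this type: take for $W$
the words of length $P+1$ whose first and last letters differ.

\begin{lemma}\label{free}
Let $w\in A^*$ and $L\geq1$. The first $L$ letters of $h_k(w)$, its last $L$
letters, and the property that it is $W$-free are eventually periodic in $k$.
The lengths of the longest $W$-free prefix and of the longest $W$-free suffix
of $h_k(w)$ are $\mathbb N$-rational.
\end{lemma}

\begin{proof}
If $\varphi$ is a morphism into a finite monoid, then $\varphi\circ h_k$
determines $\varphi\circ h_{k+1}$, so this sequence of morphisms is eventually
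periodic. This gives the first assertion.

Take a deterministic automaton which enters an absorbing state as soon as it
has read a word of $W$. Let $\varphi$ be its transition morphism and $q$ an
eventual period of $\varphi\circ h_k$. Let $\pi_k(s,a)$ be the number of
letters of $h_k(a)$ that can be read from the state $s$ without reaching the
absorbing state. If $\sigma^q(a)=a_1\cdots a_n$, then
\[
\pi_{k+q}(s,a)=\sum_{i=1}^n\pi_k(s_i,a_i),
\]
where $s_i$ is reached from $s$ by reading $h_k(a_1\cdots a_{i-1})$. For large
$k$ the states $s_i$ depend only on $k$ modulo $q$. So on each residue class we
have a linear recurrence with non-negative integer coefficients. The longest
$W$-free prefix of $h_k(w)$ has a length given by a sum of the same form.
Suffixes are symmetric.
\end{proof}

\begin{lemma}\label{record}
Let $c\in D(c)$, and let $G_c(k)$ be the largest length of a $W$-free factor of
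$h_k(c)$. If $G_c$ is unbounded, there is $q$ such that $G_c(k+q)>G_c(k)$ for
all large $k$.
\end{lemma}

\begin{proof}
As $h_k(c)$ is a factor of $h_{k+1}(c)$, the function $G_c$ is non-decreasing
and tends to infinity. Let $L$ bound the lengths of the words in $W$. Choose
$q$ which works in Lemma \ref{free} and (R1) for all prefixes and suffixes $w$
of the words $\sigma(a)$.

Let $f$ be a longest $W$-free factor of $h_k(c)$, with $k$ large. Consider the
block of lowest level containing it, say $h_{j+1}(a)$, where $a$ is a letter of
$\sigma^{k-j-1}(c)$. Then $j$ is large, and we can write $\sigma(a)=w'w''$ and
$f=f'f''$, with $f'$ a suffix of $h_j(w')$ and $f''$ a prefix of $h_j(w'')$.
By symmetry assume $|f''|\geq|f'|$, so that $|f''|$ is large. By (R1), the
suffix of length $|f'|$ of $h_{j+q}(w')$ and the prefix of length $|f''|+1$ of
$h_{j+q}(w'')$ exist and are $W$-free. Within distance $L$ of the junction,
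their product coincides with $f$. Hence this product is a $W$-free factor of
$h_{k+q}(c)$ which is longer than $f$.
\end{proof}

\begin{lemma}\label{defect}
For every $P\geq1$ there is $C$ such that, for all large $k$, the word
$x[\theta(k),\theta(k+C))$ does not have period $P$.
\end{lemma}

\begin{proof}
We have $|\sigma^k(v)|\to\infty$, since otherwise the sequence $\sigma^k(v)$,
and hence $x$, would be eventually periodic. By Lemma \ref{free}, the set of
$k$ for which $h_k(v\sigma(v))=x[\theta(k),\theta(k+2))$ has period $P$ is
eventually periodic. It is not cofinite, because consecutive words of this form
eventually overlap in more than $P$ letters. So its complement has bounded
gaps.
\end{proof}

\subsection{Fine--Wilf Theorem and Compactness}
By \cite{FW}, a word of length at least $p+q$ with periods $p$ and $q$ has
period $\gcd(p,q)$. We need three standard consequences. If $f$ has period $q$
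and has a factor of length at least $P+q$ with period $P$, then $f$ has period
$P$. A primitive word $u$ occurs in $uuu\cdots$ only at multiples of $|u|$. A
word commuting with a non-empty power of a primitive word $u$ is a power of
$u$.

We also use Ehrenfeucht's compactness property, proved in \cite{AL,Gu}: every
set $\mathcal E\subseteq A^*\times A^*$ has a finite subset $\mathcal E_0$ such
that a morphism $g$ into a free monoid which satisfies $g(w)=g(w')$ on
$\mathcal E_0$ does so on $\mathcal E$.

For a language $\mathcal L$ and $u\in\mathcal L$, a {\it return word} to $u$ is
a non-empty word $f$ such that $fu\in\mathcal L$ begins with $u$ and contains
exactly two occurrences of $u$. A uniformly recurrent morphic word is a
letter-to-letter image of a fixed point of a primitive morphism \cite{Du13}, so
it is linearly recurrent. Hence \cite[Theorem 24]{DHS} gives the following.

\begin{proposition}[\cite{Du13,DHS}]\label{LR}
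Let $\mathcal L$ be the set of factors of a uniformly recurrent morphic word
which is not periodic. There is $R$ such that every non-empty $u\in\mathcal L$
has at most $R$ return words, each of length at least $|u|/R$.
\end{proposition}

\subsection{The Two Exponents}
For $i<j$, let $n(i,j)$ be the length of the longest common prefix of
$x_ix_{i+1}\cdots$ and $x_jx_{j+1}\cdots$. It is finite, and
\begin{equation}\label{dio}
\Dio(x)-1=\limsup_{j\to\infty}\ \max_{i<j}\ \frac{n(i,j)}{j}.
\end{equation}
If $\xi=\sum_{i\geq0}x_ib^{-i-1}$, carries must also be counted. Put
$n=n(i,j)$. If the digits $x_{i+n}$ and $x_{j+n}$ differ by one, let $e(i,j)$
be the largest $e$ such that the larger is followed by $e$ digits $0$ and the
smaller by $e$ digits $b-1$. Otherwise let $e(i,j)=0$.

\begin{lemma}\label{carry}
We have
\begin{equation}\label{vb}
v'_b(\xi)=\limsup_{j\to\infty}\ \max_{i<j}\ \frac{n(i,j)+e(i,j)}{j},
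\end{equation}
and $\Dio(x)-1\leq v'_b(\xi)\leq\Dio(x)^2-1$.
\end{lemma}

\begin{proof}
Let $\Delta(i,j)=|\{b^j\xi\}-\{b^i\xi\}|$. Subtracting the two expansions gives
$-\log_b\Delta(i,j)=n(i,j)+e(i,j)+O(1)$. Now $\|(b^j-b^i)\xi\|$ is the minimum
of $\Delta(i,j)$ and $1-\Delta(i,j)$, and
\[
1-\Delta(i,j)\geq\|b^j\xi\|\geq\Delta(j,j+1)/b .
\]
So the second term of the minimum does not affect the upper limit. Allowing
$i=0$ does not affect it either, since $(0,j)$ can be replaced by $(1,j+1)$.
This proves \eqref{vb}. Finally $n(j+n+1,j+n+2)\geq e(i,j)-1$, and two
applications of \eqref{dio} give $j+n+e\leq(\Dio(x)^2+o(1))j$.
\end{proof}

\section{Periods and Tilings}

Polynomial growth can be settled at once.

\begin{proposition}\label{poly}
If $\lambda=1$, then $\Dio(x)=1$.
\end{proposition}

\begin{proof}
Call a letter $a$ growing if $|\sigma^k(a)|$ is unbounded. Take a growing
letter $a$ with $D(a)$ minimal, and a growing letter $c\in D(a)$. Every growing
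letter $c'\in D(a)$ has $D(c')=D(a)\ni c$. If $\sigma(c)$ had two occurrences
of growing letters, $\sigma^2(c)$ would contain $c$ twice, giving $\lambda>1$.
Hence $\sigma(c)=pcp'$, where $pp'$ is non-empty and has no growing letter. The
sequences $\sigma^k(p)$ and $\sigma^k(p')$ are eventually periodic. So for some
$P$, the word $x$ has arbitrarily long factors with period $P$.

Let $G(k)$ be the largest length of such a factor in $x[0,\theta(k))=h_k(a_0)$.
Take $q$ from Lemma \ref{record} and $C$ from Lemma \ref{defect}. Let $i<j$
with $j$ large, and let $\theta(k-1)\leq j<\theta(k)$. Consider the first
occurrence in $x$ of a factor $f$ of $x[0,\theta(k+C+q))$ with period $P$ and
length $G(k+C+q)$. It ends after $\theta(k+C)$, because $|f|>G(k+C)$. By Lemma
\ref{defect} it therefore starts after $\theta(k)>j$. Being a first occurrence,
it is not contained in $[j,j+n(i,j))$. Thus
$j+n(i,j)<\theta(k+C+q)=(1+o(1))j$.
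\end{proof}

{\it From now until the proof of Theorem \ref{main}, we assume $\lambda>1$.}
We pass to a limit in which the blocks become intervals.

\begin{definition}
A letter $a$ is {\it large} if $\ell(a)>0$. For a finite or infinite word $w$
and $m\geq0$, lay end to end, starting at $0$, closed intervals of lengths
$\lambda^{-m}\ell(a)$, one for each occurrence of a large letter $a$ in
$\sigma^m(w)$. These are the {\it tiles of depth} $m$ of $w$, each labelled by
its letter, and their endpoints are the {\it vertices of depth} $m$. Unless
another word is named, $w=y$, and $V_m$ is the set of its vertices of depth
$m$.
\end{definition}

Since $\ell(v)=\lambda-1>0$, the tiles of $y$ cover $[0,\infty)$. A tile with
label $a$ is subdivided at the next depth according to the large letters of
$\sigma(a)$. We have $V_m=\lambda^{-m}V_0\subseteq K$, and $V_m\subseteq V_0+E$
for a finite set $E\subseteq K$ depending on $m$. The bounded differences of
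points of $V_0$ form a finite set.

We shall consider integers $i_k$ defined for $k$ in an infinite set, which we
shrink whenever convenient. We write $i_k\rightsquigarrow s$ if
$i_k/\theta(k)\to s$. A tile of depth $m$ of $w$ with label $a$ corresponds,
for each $k\geq m$, to an occurrence of the block $h_{k-m}(a)$ in $h_k(w)$. The
endpoints of this occurrence converge, in the sense of $\rightsquigarrow$, to
those of the tile.

A large letter $c$ is {\it final} if $c\in D(c')$ for every large $c'\in D(c)$.
In that case $c\in D(c)$, and for every large $c'\in D(c)$,
\begin{equation}\label{sandwich}
h_{k-1}(c)\text{ is a factor of }h_k(c'),\text{ which is a factor of }h_{k+1}(c).
\end{equation}
If $a$ is large, then $D(a)$ contains a final letter: choose a large
$a'\in D(a)$ with $D(a')$ minimal, and take any large letter of $D(a')$.
Consequently:
\begin{enumerate}
\item[(T)] for every $\varepsilon>0$ there is $m$ such that every interval of
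length $\varepsilon$ in the tiled region contains in its interior a tile of
depth $m$ with a final label.
\end{enumerate}

For a final letter $c$, let $\mathcal R_c$ be the set of return words to $c$ in
the language of factors of the words $\sigma^n(c)$. It may be infinite. As
$\ell(\sigma^n(c))\to\infty$, the number of occurrences of $c$ in $\sigma^n(c)$
tends to infinity. Hence each $\sigma^n(c)$ occurs in some product of words of
$\mathcal R_c$, at a position other than the first. Call $c$ {\it periodic} if
the words $h_k(c)$, $k\geq0$, have a common period.

\begin{lemma}\label{period}
If a final letter $c$ is not periodic, there is $\delta>0$ such that the least
period of $h_k(c)$ is at least $\delta\theta(k)$ for all large $k$.
\end{lemma}

\begin{proof}
By compactness there is a finite non-empty set
$\mathcal R\subseteq\mathcal R_c$ with the following property: if the images of
the words of $\mathcal R$ under a morphism commute pairwise, then so do the
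images of all words of $\mathcal R_c$. Choose $m$ such that $wc$ is a factor of
$\sigma^m(c)$ for every $w\in\mathcal R$.

Suppose that for some $k$ the least period $q$ of $h_{k+m}(c)$ is at most
$|h_k(c)|$. Let $u$ be the prefix of length $q$ of $h_k(c)$. It is primitive,
by minimality of $q$. For $w\in\mathcal R$, the word $h_k(w)u$ has period $q$
and begins with $u$, so $h_k(w)$ is a power of $u$. Therefore $h_k(w)$ is a
power of $u$ for all $w\in\mathcal R_c$. Then every $h_k(\sigma^n(c))$ has
period $q$, and $c$ is periodic, a contradiction. Thus the least period of
$h_{k+m}(c)$ exceeds $|h_k(c)|\sim\ell(c)\lambda^{-m}\theta(k+m)$.
\end{proof}

Fix a common period $P$ of the words $h_k(c)$ for all periodic final letters
$c$, with $P=1$ if there are none.

\begin{corollary}\label{short}
Suppose that $x[\alpha_k,\beta_k)$ has a period $q_k=o(\theta(k))$, where
$\alpha_k\rightsquigarrow\alpha$, $\beta_k\rightsquigarrow\beta$, and
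$\alpha<\beta$. Then $x[\alpha_k,\beta_k)$ has period $P$ for all large $k$.
\end{corollary}

\begin{proof}
By (T), the word contains a block $h_{k-m}(c)$ with $c$ final and $m$ fixed. By
Lemma \ref{period}, $c$ is periodic. This block has period $P$ and is
eventually longer than $P+q_k$, so the Fine--Wilf theorem applies.
\end{proof}

\begin{proposition}\label{finite}
The exponent $\Dio(x)$ is finite.
\end{proposition}

\begin{proof}
Otherwise there are pairs $i<j$ such that $n/j\to\infty$, where $n=n(i,j)$.
Choose $k$ with $\theta(k)\leq j+n<\theta(k+1)$. Then $i$ and $j-i$ are
$o(\theta(k))$, and $x[i,\theta(k))$ has period $j-i$. By Corollary \ref{short}
it has period $P$. But for fixed $C$ it eventually contains
$x[\theta(k-C),\theta(k))$, contrary to Lemma \ref{defect}.
\end{proof}

A {\it run} of period $Q$ is a maximal interval of positions on which $x$ has
period $Q$. The next lemma is a variant of the main theorem of \cite{BKS}.

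\begin{lemma}\label{runs}
Let $Q\geq1$ and $\varepsilon>0$. There is a finite set $E\subseteq K$ such
that, if $[\alpha_k,\beta_k)$ are runs of period $Q$ and length at least
$\varepsilon\theta(k)$, and $\alpha_k\rightsquigarrow z$ or
$\beta_k\rightsquigarrow z$, then $z\in V_0+E$.
\end{lemma}

\begin{proof}
Let $\beta_k\rightsquigarrow z$; the other case is symmetric. Fix $m$ such that
the tiles of depth $m$ are shorter than $\varepsilon$. If $z\notin V_m$, then
$z$ is interior to such a tile, with label $a$. For large $k$ the corresponding
block $h_{k-m}(a)$ starts inside the run, more than $Q$ positions before
$\beta_k$, and contains the position $\beta_k$. The distance from its start to
$\beta_k$ is the length of its longest prefix with period $Q$. By Lemma
\ref{free} and (R2), the distance from the left end of the tile to $z$ lies in
a finite subset of $K$.
\end{proof}

\section{Exponents of Morphic Words}

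We now show that a long repetition in $x$ has its shift and its two ends at
points of $K$. The first lemma treats blocks of comparable lengths. Its graph
plays the part of the intermediate level in \cite{GH}.

\begin{lemma}\label{cuts}
Let $\tau$ be an endomorphism of $B^*$, where $B$ is a finite alphabet, let $g$
be a morphism on $B^*$, and put $g_k=g\circ\tau^k$. Suppose that for each
$a\in B$, the ratio $|g_k(a)|/\theta(k)$ tends to a positive number
$\ell(a)\in K$, and that the least period of $g_k(a)$ is at least
$\delta\theta(k)$ for large $k$, where $\delta>0$. Fix $c\in B$ and $Y\in B^*$.
Then the numbers $z$ such that $g_k(c)$ occurs in $g_k(Y)$ at positions
$i_k\rightsquigarrow z$, for infinitely many $k$, form a finite subset of $K$.
\end{lemma}

\begin{proof}
A {\it cut} of level $k$ is a pair $(a,i)$ with $a\in B$ and $0\leq
i<|g_k(a)|$. Its label is $a$ and its height is $i$. Every position in a word
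$g_k(w)$ determines a cut. An {\it edge} with label $(c',w)\in B\times B^+$ is
an occurrence of $g_k(c')$ in $g_k(w)$ which starts in the first block, and
such that the position just after it lies in the last block. It goes from the
cut at its starting position to the cut at the position just after it. Let
$\Gamma_k$ be the labelled graph formed by the edges and their endpoints.

For large $k$, the words $w$ in the labels have bounded length. Two occurrences
of $g_k(c')$ in $g_k(w)$ are at distance at least $\delta\theta(k)$. So the
graphs $\Gamma_k$ have bounded size, say at most $N$ vertices, and fall into
finitely many isomorphism classes.

A cut $\omega=(a,i)$ of level $k+1$ is described uniquely by the letter $a$, a
word $u(\omega)$, and a cut $f(\omega)=(a',i')$ of level $k$, where
$u(\omega)a'$ is a prefix of $\tau(a)$ and
\begin{equation}\label{height}
i=|g_k(u(\omega))|+i'.
\end{equation}
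An edge of $\Gamma_{k+1}$ with label $(c',w)$ is the same as a starting place
in the $\tau$-image of the first letter of $w$, together with a path in
$\Gamma_k$ satisfying two conditions. Its first labels spell $\tau(c')$. Its
second labels, glued along their common end letters, spell a factor of
$\tau(w)$ which begins at that place and ends in the image of the last letter
of $w$. The descriptions of the two endpoints of the edge are read from these
data. Hence every isomorphism $\Gamma_k\to\Gamma_{k'}$ induces an isomorphism
$\Gamma_{k+1}\to\Gamma_{k'+1}$ which is compatible with $f$ and preserves $u$.

It follows that there are $k_0$, $q\geq1$, and isomorphisms
$\varphi\colon\Gamma_k\to\Gamma_{k+q}$ for $k\geq k_0$, such that $f\varphi=
\varphi f$ and $u\varphi=u$ above level $k_0$. For a vertex $\omega$ of
$\Gamma_k$, put $u_m=u(f^{m-1}\omega)$, $1\leq m\leq k-k_0$. The map
$\varphi f^q$ sends the vertex set of $\Gamma_k$ to itself and shifts this
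sequence by $q$ places. So the sequence has preperiod at most $qN$ and period
dividing $qN!$. It is therefore an initial segment of one of finitely many
eventually periodic sequences.

By \eqref{height}, the height of $\omega$ is
$\sum_{m=1}^{k-k_0}|g_{k-m}(u_m)|+O(1)$. Since
$\theta(k-m)/\theta(k)=O(\lambda^{-m})$ uniformly, the heights divided by
$\theta(k)$ accumulate only at the finitely many sums
$\sum_{m\geq1}\lambda^{-m}\ell(u_m)$, which lie in $K$. Finally, after a letter
is appended to $Y$, an occurrence of $g_k(c)$ in $g_k(Y)$ is an edge. Its
position is $|g_k(Y')|$ plus the height of a vertex, for some prefix $Y'$ of
$Y$.
\end{proof}

\begin{lemma}\label{occur}
Let $a$ and $c$ be final letters, with $c$ not periodic, and let $m\geq0$. The
numbers $z$ such that $h_k(c)$ occurs in $h_{k+m}(a)$ at positions
$i_k\rightsquigarrow z$, for infinitely many $k$, form a finite subset of $K$.
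\end{lemma}

\begin{proof}
Consider such a sequence of occurrences. By (T), applied to the tiling of
$\sigma^m(a)$, and by \eqref{sandwich}, there is $m'$, independent of the
sequence, such that $h_k(c)$ contains $h_{k-m'}(a)$ for all large $k$ in it.
Hence the words $h_n(a)$ and the words $h_n(c)$, $n\geq0$, have the same set of
factors $\mathcal L$. In particular $a$ is not periodic. There are two cases.

\medskip
\textbf{Case I:} some $u\in\mathcal L$ is avoided by arbitrarily long words of
$\mathcal L$. Take $W=\{u\}$. By Lemma \ref{record} there is $C$ such that for
large $k$,
\[
G_c(k-C+1)<G_c(k)\quad\text{and}\quad G_a(k-C+1)<G_a(k-m').
\]
Let $f_k$ be a longest $W$-free factor of $h_k(c)$. Then $|f_k|=G_c(k)\geq
G_a(k-m')$. By \eqref{sandwich}, $f_k$ is not a factor of $h_{k-C}(c')$ for any
large letter $c'\in D(c)\cup D(a)$. On the other hand, the blocks of these
letters contain $u$ at all high levels, so $|f_k|=o(\theta(k))$ by (T).

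We may assume that the position of $f_k$ in $h_k(c)$ converges, to $z'$ say.
Then $z'$ is not interior to a tile of depth $C$ of $c$, and $z+z'$ is not
interior to a tile of depth $C$ of $\sigma^m(a)$. Both are therefore vertices
of depth $C$, and $z$ lies in a fixed finite subset of $K$.

\medskip
\textbf{Case II:} every word of $\mathcal L$ occurs in all sufficiently long
words of $\mathcal L$. Write $\sigma^n(c)=pcp'$ for some $n\geq1$, with $p'$
non-empty. The morphic word $h(cp'\sigma^n(p')\sigma^{2n}(p')\cdots)$ has all
its factors in $\mathcal L$, so its set of factors is $\mathcal L$. Thus
Proposition \ref{LR} applies to $\mathcal L$.

We claim that $\mathcal R_c$ is finite. The image of every large letter of
$D(c)$ contains $c$, and the images of the other letters contain no large
letter. So the words $w\in\mathcal R_c$ have boundedly many large letters, and
$\ell$ is bounded on $\mathcal R_c$. Let $\mathcal R\subseteq\mathcal R_c$ be
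finite. For large $k$ and $w\in\mathcal R$, the word $h_k(wc)\in\mathcal L$
begins and ends with $h_k(c)$, and $|h_k(w)|/|h_k(c)|$ is bounded independently
of $\mathcal R$. So $h_k(w)$ is a product of boundedly many return words to
$h_k(c)$. Hence, for large $k$, the length $|\sigma^k(w)|$ takes at most $N$
values on $\mathcal R$, with $N$ independent of $\mathcal R$ and $k$.

Let $d=\mathrm{card}(A)$. By the Cayley--Hamilton theorem, the sequences
$(|\sigma^k(w)|)_{k\geq d}$ satisfy a common linear recurrence of order at most
$d$ with non-zero constant term. So any $d$ consecutive terms determine
$|\sigma^d(w)|$. This length therefore takes at most $N^d$ values on
$\mathcal R$, and hence on $\mathcal R_c$. As $|w|\leq|\sigma^d(w)|$, the claim
follows. In the same way $\mathcal R_a$ is finite.

Now regard $\mathcal R_c$ as an alphabet, and write $\sigma(c)=pcp'$ anew. For
$w\in\mathcal R_c$, the identity $\sigma(w)p=p\,\tau(w)$ defines a product
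$\tau(w)$ of words of $\mathcal R_c$. Put $g(w)=h(w)$ and
$p_k=\sigma^{k-1}(p)\cdots\sigma(p)p$. By induction,
\[
h_k(Y)\,h(p_k)=h(p_k)\,g_k(Y)\qquad\text{for } Y\in\mathcal R_c^*,
\]
and $p_kc$ is a prefix of $\sigma^k(c)$. Thus $g_k(Y)$ is the factor of
$h_k(Yc)$ of length $|h_k(Y)|$ at position $|p_k|$, where $|p_k|<|h_k(c)|$ and
$|p_k|\rightsquigarrow\ell(p)/(\lambda-1)\in K$. Do the same for $a$, and let
$B$ be the disjoint union of $\mathcal R_c$ and $\mathcal R_a$. By (T),
\eqref{sandwich}, and Lemma \ref{period}, the hypotheses of Lemma \ref{cuts}
hold.

Fix $w\in\mathcal R_c$ and $m_1$ such that $wc$ is a factor of
$\sigma^{m_1}(c)$. Fix $Y\in\mathcal R_a^*$ in which $\sigma^{m+m_1}(a)$ occurs
after the first letter. Then $g_{k-m_1}(w)$ lies in $h_k(c)$, and $h_{k+m}(a)$
lies in $g_{k-m_1}(Y)$, at positions converging to fixed elements of $K$. So an
occurrence of $h_k(c)$ in $h_{k+m}(a)$ gives an occurrence of $g_{k-m_1}(w)$ in
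$g_{k-m_1}(Y)$, and Lemma \ref{cuts} finishes the proof.
\end{proof}

By a {\it repetition with limit} $(s,t,r)$ we mean a sequence of equalities
\[
x[i_k,i_k+n_k)=x[j_k,j_k+n_k),\qquad
i_k\rightsquigarrow s,\quad j_k\rightsquigarrow t,\quad
n_k\rightsquigarrow r>0,
\]
for infinitely many $k$. We call $x[i_k,i_k+n_k)$ the {\it repeated word}.

\begin{proposition}\label{shift}
For every $\varepsilon>0$ there is a finite set $E\subseteq K$ with the
following property. Consider a repetition with limit $(s,t,r)$, where
$r\geq\varepsilon$, whose repeated words do not have period $P$. Then there is
$z\in[s,s+r]$ such that both $z$ and $z+t-s$ lie in $V_0+E$. In particular
$t-s\in K$.
\end{proposition}

\begin{proof}
By (T), the interior of $[s,s+r]$ contains a tile $T$ of depth $m_1$ with a
final label $a$. The interior of $T+(t-s)$ contains a tile $T'$ of depth
$m_2\geq m_1$ with a final label $c$. Here $m_1$ and $m_2$ depend only on
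$\varepsilon$.

Suppose that $c$ is not periodic. For large $k$, the repetition carries the
block $h_{k-m_2}(c)$ of $T'$ to an occurrence inside the block $h_{k-m_1}(a)$
of $T$. Let $z+t-s\in V_{m_2}$ be the left end of $T'$. By Lemma \ref{occur},
the distance from the left end of $T$ to $z$ lies in a finite subset of $K$
depending only on $\varepsilon$, as required.

Suppose that $c$ is periodic. Then the repeated word has a factor with period
$P$ and length at least $\varepsilon'\theta(k)$, where $\varepsilon'>0$ depends
only on $\varepsilon$. Extend this factor as far as possible inside the
repeated word, keeping the period. On at least one side it is stopped by a
letter of the repeated word. So it ends there at the end of a run, in both
copies. Pass to a subsequence and apply Lemma \ref{runs} to these two ends.
\end{proof}

\begin{proposition}\label{ends}
Consider a repetition with limit $(s,t,r)$ such that $t-s\in K$.
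\begin{enumerate}
\item If $x_{i_k+n_k}\neq x_{j_k+n_k}$ for all $k$, then $s+r\in K$.
\item If, for each $k$, either $i_k=0$ or $x_{i_k-1}\neq x_{j_k-1}$, then
$s\in K$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1). Part (2) is trivial if $s=0$, and otherwise it follows by reading
the same proof from right to left. Put $p=t-s$ and $z=s+r$, and suppose that
$z\notin K$. Then $z+p\notin K$ as well.

\smallskip
{\bf Claim.} There is no subsequence along which $x$ has period $P$ on
intervals whose endpoints converge to $z-\varepsilon$ and $z$, with
$\varepsilon>0$.

Indeed, we may shorten such intervals so that they lie in $[i_k,i_k+n_k)$.
Consider the runs of period $P$ containing such an interval and its translate
by $j_k-i_k$. If the first contained $i_k+n_k$ and the second contained
$j_k+n_k$, the letters at these positions would be equal. So along a
subsequence one of the runs has its right end converging to $z$ or to $z+p$,
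contrary to Lemma \ref{runs}. This proves the claim.

\smallskip
A {\it cell} of depth $m$ is an intersection $T\cap(T'-p)$ with non-empty
interior, where $T$ and $T'$ are tiles of depth $m$. Its {\it type} consists of
the labels of $T$ and $T'$ and the number $\lambda^m(\min T'-p-\min T)$. The
{\it children} of a cell are the cells of the next depth contained in it. Their
types and relative positions are determined by the type of the cell. For each
$m$, the point $z$ is interior to a cell $I_m$ of depth $m$.

The cells $I_m$ have only finitely many types. To see this, let
$\lambda^{-m}<r$. Keep only the last $\theta(k-m)$ letters of the repeated
words, and index them by $k-m$. This gives a repetition with limit
$(\lambda^mz-1,\lambda^m(z+p)-1,1)$. By the claim, its repeated words do not
have period $P$ for large $k$. Proposition \ref{shift}, with $\varepsilon=1$,
gives a point $z'$ within distance $1$ of $\lambda^mz$ such that $z'$ and
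$z'+\lambda^mp$ lie in $V_0+E$, where $E$ does not depend on $m$. If
$I_m=T\cap(T'-p)$, then $\lambda^m\min T$ and $\lambda^m\min T'$ are points of
$V_0$ at bounded distance from $z'$ and $z'+\lambda^mp$, respectively. So both
differences lie in a fixed finite set, and hence so does the type of $I_m$.

Form a directed graph on this finite set of types, with an edge for each child
whose type is in the set. The path $(I_m)$ eventually stays in one strongly
connected component $\mathcal S$. Suppose that for all large $m$, the cell
$I_{m+1}$ is the leftmost child of $I_m$ with type in $\mathcal S$. Then the
numbers $\lambda^m(\min I_{m+1}-\min I_m)\in K$ are eventually periodic, and
$z=\lim\min I_m$ lies in $K$, which we have excluded.

So there is a large $m$, with $I_m\subseteq(s,\infty)$, such that $I_m$ has a
child $J$ to the left of $I_{m+1}$ with type in $\mathcal S$. The types of $J$
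and $I_{m+1}$ follow the same vertex of $\mathcal S$, so they lie in the same
cyclic class of $\mathcal S$. Hence, for $m'$ large enough, $J$ contains a cell
$J'$ of depth $m'$ with the same type as $I_{m'}$. Fix such an $m'$, and note
that the closed interval $J'$ lies in $(s,z)$.

Let $a$ and $a'$ be the labels in this type, and put $U_k=h_{k-m'}(a)$ and
$U'_k=h_{k-m'}(a')$. At the cell $I_{m'}$, the translation by $j_k-i_k$ lays
$U'_k$ against $U_k$ with some offset $d_k$. At the cell $J'$ it lays the same
two words against each other with an offset $d'_k$. The types are equal, so
$d_k-d'_k=o(\theta(k))$. For large $k$, the words agree on their whole overlap
at offset $d'_k$, because $J'\subseteq(s,z)$. At offset $d_k$ they agree from
the beginning of the overlap up to the place corresponding to $i_k+n_k$, where
they disagree. Therefore $d_k\neq d'_k$.

Comparing the two agreements, we see that $x$ has period $|d_k-d'_k|$ on
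intervals whose endpoints converge to $\min I_{m'}$ and $z$. By Corollary
\ref{short} it has period $P$ there. This contradicts the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda=1$, Proposition \ref{poly} and Lemma \ref{carry} give $\Dio(x)=1$
and $v'_b(\xi)=0$. Let $\lambda>1$. Both exponents are finite by Proposition
\ref{finite} and Lemma \ref{carry}. Some large letter $c$ occurs infinitely
often in $y$, so $y$ has a prefix $wcw'c$ with $w$ non-empty. Then
\begin{equation}\label{stammer}
n\big(|\sigma^k(w)|,\,|\sigma^k(wcw')|\big)\geq|\sigma^k(c)|\qquad(k\geq0),
\end{equation}
which shows that $\Dio(x)>1$.

Let $\rho>0$ be either $\Dio(x)-1$ or $v'_b(\xi)$; in the first case put $e=0$
throughout. By \eqref{dio} or \eqref{vb}, there are pairs $i<j$ with
$j\to\infty$ and $(n+e)/j\to\rho$. Decrease $i$ and $j$ together as long as
$i>0$ and $x_{i-1}=x_{j-1}$. This increases $n$ and preserves $e$. We still
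have $j\to\infty$, since $n+e\to\infty$, so the ratios still tend to $\rho$.
Choose $k$ with $\theta(k)\leq j<\theta(k+1)$, and pass to a subsequence along
which
\[
i\rightsquigarrow s,\qquad j\rightsquigarrow t,\qquad
n\rightsquigarrow r,\qquad e\rightsquigarrow r'.
\]
Then $t\geq1$ and $\rho=(r+r')/t$. We distinguish three cases.

\medskip
\textbf{Case I:} $r'>0$. Runs of period $1$ start at $i+n+1$ and at $j+n+1$,
and the shorter one has length $e$. By Lemma \ref{runs}, the numbers $s+r$,
$t+r$, and $r'$ lie in $K$. If $r=0$ we are done. If $r>0$, then $s\in K$ by
Proposition \ref{ends}(2). So $r,t\in K$, and $\rho\in K$.

\medskip
\textbf{Case II:} $r'=0$, and infinitely many of the words $x[j,j+n)$ do not
have period $P$. Then $t-s\in K$ by Proposition \ref{shift}, and $s,s+r\in K$
by Proposition \ref{ends}. So $\rho=r/t\in K$.

\medskip
\textbf{Case III:} $r'=0$, and almost all the words $x[j,j+n)$ have period $P$.
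Let $[\alpha_k,\beta_k)$ be the run of period $P$ containing $[j,j+n)$. Then
$n(\alpha_k,\alpha_k+P)=\beta_k-\alpha_k-P$. As $\Dio(x)$ is finite, along a
subsequence $\alpha_k\rightsquigarrow\alpha$ and
$\beta_k\rightsquigarrow\beta$, with $0<\alpha\leq t<t+r\leq\beta<\infty$. Thus
\[
\rho=\frac rt\leq\frac{\beta-\alpha}{\alpha}\leq\Dio(x)-1\leq\rho .
\]
By Lemma \ref{runs}, $\alpha,\beta\in K$, and so $\rho\in K$.
\end{proof}

\begin{example}
Let $\sigma(a_0)=a_0a$, $\sigma(a)=ac'$, $\sigma(c)=cc'$, and $\sigma(c')=c$.
Let $h(a)=1$, and let $h$ send the other letters to $0$. Then
$\lambda=(1+\sqrt5)/2$, and the ones of $x$ are at the positions
$|\sigma^k(a_0)|=1,2,4,7,12,\dots$. The distances between consecutive ones are
distinct, so a repeated word contains at most one $1$. The runs of zeros, which
are the repetitions treated in \cite{BKS}, give the ratio $\lambda$. The best
repetitions match each $1$ with the preceding one and extend as far as possible
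on both sides. They give
\[
\Dio(x)=\frac{2-\lambda^{-1}}{1-\lambda^{-1}+\lambda^{-2}}
=\frac{5+\sqrt5}{4}>\lambda .
\]
\end{example}

\section{Transcendence Measures}

Let $x$ be the base $b$ expansion of an irrational number $\xi\in(0,1)$, with
$\lambda>1$. Adding an integer to $\xi$ only changes the constant in Theorem
\ref{measure}. In this section $C$ denotes constants depending only on $b$,
$\sigma$, and $h$, not always the same. With the notation of \eqref{stammer},
put
\[
i_k=|\sigma^k(w)|,\quad j_k=|\sigma^k(wcw')|,\quad n_k=|\sigma^k(c)|,\quad
Q_k=b^{j_k}-b^{i_k}.
\]
Each of $j_k$, $j_k-i_k$, and $n_k$ is asymptotic to a positive multiple of
$\theta(k)$. By \eqref{stammer} and the finiteness of $v'_b(\xi)$, there are
integers $N_k$ such that, for all $k$ from some $k_0$ on,
\begin{equation}\label{approx}
b^{-C\theta(k)}\leq|Q_k\xi-N_k|\leq b^{-n_k}.
\end{equation}
The lower bound is the information supplied by Theorem \ref{main}.

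\begin{proposition}\label{liouville}
We have $|q\xi-p|\geq(2q)^{-C}$ for all integers $p$ and $q\geq1$.
\end{proposition}

\begin{proof}
Take the least $k\geq k_0$ with $b^{n_k}\geq2q$. Then $\theta(k)\leq C\log2q$.
We have
\[
Q_k(q\xi-p)=q(Q_k\xi-N_k)+(qN_k-pQ_k).
\]
If the integer $qN_k-pQ_k$ is not zero, the right side has absolute value at
least $1/2$. If it is zero, the absolute value is at least $b^{-C\theta(k)}$,
by \eqref{approx}. Now divide by $Q_k\leq b^{C\theta(k)}$.
\end{proof}

We need the following case of Evertse's quantitative subspace theorem. We write
$|\mathbf z|$ for the Euclidean norm. The height of a linear form is the
absolute height of its coefficient vector, formed with Euclidean norms at the
infinite places.

\begin{theorem}[\cite{Ev}]\label{evertse}
Let $S$ be a finite set of places of $\mathbb Q$ containing $\infty$, and let
$0<\delta<1$. For $p\in S$, let $L_{1p},L_{2p},L_{3p}$ be linear forms in three
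variables with determinant $\pm1$, each of height at most $H$ and with
coefficients in a number field of degree at most $d$. Then the primitive
vectors $\mathbf z\in\mathbb Z^3$ with
\[
|\mathbf z|\geq H\quad\text{and}\quad
\prod_{p\in S}\prod_{l=1}^3|L_{lp}(\mathbf z)|_p<|\mathbf z|^{-\delta}
\]
lie in at most $C(S,\delta)\log(4d)\log\log(4d)$ proper subspaces of
$\mathbb Q^3$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{measure}]
Put $\mathbf z_k=(b^{j_k},b^{i_k},N_k)$. Enlarge $k_0$ so that $j_k-i_k$ is
strictly increasing for $k\geq k_0$.

We first show that a proper subspace contains at most $C$ of the vectors
$\mathbf z_k$, $k\geq k_0$. Let $k<k'$ be the first two indices in it, and let
$\mathbf m=(m_1,m_2,m_3)$ be the cross product of $\mathbf z_k$ and
$\mathbf z_{k'}$. Then $m_3\neq0$ and $|\mathbf m|\leq b^{C\theta(k')}$. Any
further index $l$ satisfies $\mathbf m\cdot\mathbf z_l=0$. Dividing by
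$b^{j_l}$ and using \eqref{approx}, we get
\[
|m_1+m_3\xi|\leq3|\mathbf m|\,b^{-(j_l-i_l)}.
\]
Proposition \ref{liouville} then gives $\theta(l)\leq C\theta(k')$, so that
$l-k'\leq C$.

Now let $\alpha$ be algebraic of degree $d$, put $H=3H(\alpha)$, and suppose
that $|\xi-\alpha|\leq H^{-\chi}$ for a real number $\chi\geq1$. Consider the
indices $k\geq k_0$ with
\begin{equation}\label{range}
H\leq b^{j_k-i_k}\quad\text{and}\quad b^{j_k+n_k}\leq H^\chi.
\end{equation}
Since $\theta(k+1)\leq C\theta(k)$, there are at least $C^{-1}\log\chi-C$ of
them.

Let $S$ consist of $\infty$ and the primes dividing $b$. At $\infty$ take the
forms $X_1$, $X_2$, and $\alpha X_1-\alpha X_2-X_3$, which have height at most
$H$. At the other places take $X_1,X_2,X_3$. For $k$ as in \eqref{range}, the
double product at $\mathbf z_k$ is at most
\[
|Q_k\alpha-N_k|\leq2b^{-n_k}<|\mathbf z_k|^{-\delta},
\]
provided that $\delta$ is small and $k_0$ is large, both independently of
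$\alpha$. The greatest common divisor of the coordinates of $\mathbf z_k$
divides $b^{i_k}$. Dividing by it leaves the double product unchanged, and
yields a primitive vector of norm between $b^{j_k-i_k}\geq H$ and
$|\mathbf z_k|$. So Theorem \ref{evertse} applies to these vectors. With the
bound on the number of vectors in each subspace, it gives
\[
\log\chi\leq C\log(4d)\log\log(4d).
\]
This is the asserted inequality. It shows that $\xi$ is transcendental and that
all its Koksma exponents $w_d^*(\xi)$ are finite. The classifications of Koksma
and Mahler agree \cite[Chapter 3]{Bu}, so $\xi$ is an $S$- or $T$-number.
\end{proof}

\begin{proof}[Proof of Corollary \ref{linear}]
For some $M$ and infinitely many $n$ we have $p(n)\leq Mn$. Two of the factors
of length $n$ at the positions $0,1,\dots,p(n)$ coincide. So there are $i<j\leq
Mn$ with $n(i,j)\geq n$, and $j\to\infty$ with $n$. Hence $\Dio(x)\geq1+1/M$.
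By Theorem \ref{main} the growth is exponential, and Theorem \ref{measure}
applies.
\end{proof}

\end{document}
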